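\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title[Symplectic groupoids of surfaces]{Symplectic groupoids of Poisson surfaces and cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase space of the Poisson sigma model, as a symplectic manifold, for every two-dimensional target. For a connected surface $M$ with an arbitrary smooth Poisson structure, this symplectic groupoid is symplectomorphic to $T^*M$ with its canonical form. There are exactly three exceptions: the sphere, the disc and the cylinder with a symplectic form of finite area. This answers a question of Mart\'inez Torres. The corresponding statement fails for closed manifolds of higher dimension. In particular, the $8$-torus has a Poisson structure whose phase space is diffeomorphic, but not symplectomorphic, to the cotangent bundle.
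\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

A symplectic groupoid \cite{Ka}, \cite{W} contains a given Poisson manifold $M$ as a Lagrangian submanifold and encodes the Poisson bracket in its algebraic operations. Two elementary examples are the model for what follows.

If the bracket vanishes, the groupoid is $T^*M$ with fiberwise addition. If $M$ is the symplectic plane, it is the space $M\times\bar M$ of pairs of points. A pair of points spans a chord, which is determined by its midpoint and by its displacement turned through a right angle. In these coordinates $M\times\bar M$ is again $T^*M$ with its canonical form. For a general Poisson manifold such an identification exists near $M$, by the Lagrangian neighborhood theorem. When it exists globally, only the groupoid operations depend on the bracket, and the symplectic manifold does not.

Cattaneo and Felder \cite{CF} attached to every Poisson manifold the phase space $\G$ of the Poisson sigma model, and proved that $\G$ is a symplectic groupoid whenever it is a manifold. For plane domains with simply connected symplectic leaves they described it as an open subset of $\R^4$, with a symplectic form depending on the Poisson structure. Crainic and Fernandes \cite{CrF} then found the necessary and sufficient condition for $\G$ to be a manifold. It holds for all surfaces. Mart\'inez Torres proved that the phase space of a surface is Hausdorff \cite{MT1}, and that it is diffeomorphic to $T^*M$ unless $M$ is a symplectic sphere \cite{MT2}. He asked whether the resulting symplectic structure on $T^*M$ is the standard one or an exotic one. The cases listed as known in \cite{MT2} are the zero Poisson structure and, by \cite{McD}, area forms on closed surfaces.

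In this paper we answer the question for all surfaces (Theorem~\ref{t-main}). \emph{The phase space of a connected Poisson surface $M$ is symplectomorphic to $T^*M$, unless $M$ is a symplectic sphere, disc or cylinder of finite area. In these three cases it is not symplectomorphic to any cotangent bundle.} The surface need not be compact, orientable or of finite type, and nothing is assumed about the zeros of the Poisson structure.

The proof extends the midpoint construction. To a geodesic chord we attach a center of mass, weighted by the symplectic density and by Jacobi fields, and this defines a symplectic map to $T^*M$. We use it for two metrics. The Poincar\'e metrics of the open leaves give a symplectomorphism over the complement of the zero locus. A smooth metric on $M$ gives one near the fibers over the zero locus. The two maps have bounded discrepancy on the length scale set by the Poisson tensor, and this allows us to join them by a complete Hamiltonian flow.

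One may then hope that $\G\cong T^*M$ for every closed Poisson manifold whose phase space is a Hausdorff manifold with contractible fibers over $M$. We show that this is false in dimension four, and that in dimension eight it fails even when $\G$ is diffeomorphic to $T^*M$ (Theorem~\ref{t-exotic}). The examples rest on a theorem of Seidel and Smith \cite{SS}. We do not know whether there is such an example in dimension three.

Several ingredients come from earlier work. Our chords are the trajectories of a Poisson spray \cite{CM}, and the use of sprays for this problem was suggested in \cite{MT2}. For a flat metric the center is the average of the trajectory, as in Karasev's local construction \cite{Ka}. For a metric of constant curvature and its area form it is the midpoint map of symmetric spaces, see \cite{Se}, \cite{RO}. Extending a symplectic embedding by rescaling it and cutting off the generating Hamiltonian is a standard device for compact sets \cite{EH}. Here it has to be carried out along a noncompact set. Other global constructions, by blow-up, are available for log symplectic manifolds \cite{GL} and for holomorphic Poisson surfaces \cite{Ma}. The cotangent models of \cite{Ma} concern a neighborhood of the units.

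Sect.~\ref{S-2} recalls the phase space and states the main theorem. Chords and their centers are introduced in Sect.~\ref{S-3}, and the two metrics are constructed in Sect.~\ref{S-4}. The symplectomorphism is assembled in Sect.~\ref{S-5}. Sect.~\ref{S-6} treats the three exceptions, and Sect.~\ref{S-7} the examples in higher dimension.

\section{The phase space of a Poisson surface}\label{S-2}

\subsection{The phase space}
Let $(M,\alpha)$ be a Poisson manifold without boundary and let $I=[0,1]$. Let $\mathcal C$ be the space of pairs $(X,\eta)$, with $X\colon I\to M$ of class $C^1$ and $\eta(u)\in T^*_{X(u)}M$ continuous, that solve the constraint
\begin{equation}\label{e-Gauss}
X'(u)+\alpha(X(u))\,\eta(u)=0 .
\end{equation}
The phase space $\G$ is the quotient of $\mathcal C$ by the gauge transformations of \cite{CF}, which are the cotangent homotopies of \cite{CrF}. It is a groupoid with projections $l(X,\eta)=X(0)$ and $r(X,\eta)=X(1)$. The unit $j(q)$ is the class of $X=q$, $\eta=0$. The inverse is induced by the reversal $(X(1-u),-\eta(1-u))$. We set
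\[
\vartheta=\int_0^1\langle\eta,\delta X\rangle\,\di u\quad\text{on }\mathcal C,\qquad
\vartheta_0=p_i\,\di q^i,\quad \omega_0=-\di\vartheta_0\quad\text{on }T^*M.
\]

We use the following results of \cite{CF} and \cite{CrF}. Suppose that each symplectic leaf is open or a point, as is the case throughout this paper. Then the monodromy groups of \cite{CrF} vanish, and we have:
\begin{enumerate}
\item[(G1)] $\G$ is a symplectic groupoid, a priori not Hausdorff. The map $\mathcal C\to\G$ is a submersion, and it pulls the symplectic form $\omega_\G$ back to $-\di\vartheta$.
\item[(G2)] If $L$ is an open leaf, the homotopy class of $X$ identifies $l^{-1}(L)$ with the fundamental groupoid of $L$. There $\omega_\G$ is the difference of the two pull-backs of the symplectic form of $L$.
\item[(G3)] If $\alpha(z)=0$, then $l^{-1}(z)$ is a simply connected Lie group with Lie algebra $T_z^*M$. The exponential map sends $p$ to the class of the constant solution $(z,p)$.
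\end{enumerate}
A two-dimensional Lie algebra is abelian or is the Lie algebra of the affine group of the line. So for surfaces the exponential map in (G3) is a diffeomorphism.

\subsection{The main theorem}
Until Sect.~\ref{S-7}, $M$ is a connected surface and $\alpha$ is any smooth bivector field on it. We write $Z$ for the zero locus of $\alpha$. The open leaves are the components of $M\setminus Z$. We call $(M,\alpha)$ \emph{exceptional} if $Z$ is empty, the symplectic area is finite, and $M$ is diffeomorphic to $S^2$, $\R^2$ or $S^1\times\R$.

\begin{Thm}\label{t-main}\
\begin{enumerate}
\item[(i)] If $(M,\alpha)$ is not exceptional, there is a symplectomorphism
\[
\Phi\colon(T^*M,\omega_0)\to(\G,\omega_\G).
\]
It can be chosen so that $\Phi(q,0)=j(q)$, $\Phi(q,-p)=\Phi(q,p)^{-1}$, and $\Phi(T^*M|_L)=l^{-1}(L)$ for every symplectic leaf $L$.
\item[(ii)] If $(M,\alpha)$ is exceptional, $\G$ is not symplectomorphic to any cotangent bundle.
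\end{enumerate}
\end{Thm}

\begin{Rem}
In case (i), the standard cotangent bundle is thus a global symplectic groupoid for $\alpha$. Conjugating by fiberwise dilations makes it a symplectic groupoid for $t\alpha$, for each $t\ne0$. The projections are $l\Phi(q,tp)$ and $r\Phi(q,tp)$. They are smooth in $t\in\R$ and reduce to the bundle projection at $t=0$.
\end{Rem}

\section{Chords and their centers}\label{S-3}

\subsection{Chords}
Let $g$ be a Riemannian metric on $M$, or on an open leaf, with curvature $K$. Locally $\alpha=f\epsilon$, where $\epsilon$ is a unit bivector field, and we write $|\alpha|_g=|f|$.

A \emph{chord} is a solution of \eqref{e-Gauss} with $\eta$ parallel along $X$. It is determined by its initial value $(q,p)=(X(0),\eta(0))$. So the chords form an open subset of the cotangent bundle, and taking classes gives a smooth map $E$ from this subset to $\G$.

As in \cite[Sect.~7]{CF}, the constraint implies
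\[
f(X(u))=f(q)\,H(u),\qquad H(u)=\exp\Bigl(-\int_0^u\langle \di f,\epsilon\eta\rangle\Bigr).
\]
The positive function $H$ does not depend on the sign of $\epsilon$, and it depends smoothly on the chord, also when $f(q)=0$. Since $\epsilon\eta$ is parallel, $X$ runs along a geodesic. More precisely, $X(u)=\gamma(\tau(u))$ with
\begin{equation}\label{e-chord}
\gamma(\tau)=\exp_q(\tau v),\qquad v=-\Bigl(\int_0^1H\Bigr)\alpha(q)p,\qquad
\tau(u)=\frac{\int_0^uH}{\int_0^1H}.
\end{equation}
The covector $\eta$ annihilates the tangent vector of $\gamma$. Conversely, every geodesic $\gamma\colon I\to L$ in an open leaf comes from exactly one chord, which is given by
\begin{equation}\label{e-inverse}
\alpha(q)p=-v\int_0^1\frac{f(q)}{f(\gamma(\tau))}\,\di\tau .
\end{equation}

\subsection{The center of a chord}
To a chord we attach the Jacobi equation
\begin{equation}\label{e-Jacobi}
y''(\tau)+|v|^2K(\gamma(\tau))\,y(\tau)=0 .
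\end{equation}
For $a\in I$ let $C_a$ and $S_a$ be the solutions with $C_a(a)=S_a'(a)=1$ and $C_a'(a)=S_a(a)=0$. We call the chord \emph{regular} if $C_a(\tau)>0$ for all $a,\tau\in I$. This is an open condition. It holds if $v=0$, and it holds if $K\le0$.

Comparing initial values at $a$ gives $\partial_aS_a=-C_a$. Hence $S_a(\tau)=\int_a^\tau C_b(\tau)\,\di b$. For a regular chord the function
\[
a\mapsto\int_0^1S_a(\tau(u))\,\di u
\]
therefore has negative derivative, is positive at $0$, and is negative at $1$. Write its unique zero as $a=\tau(u_*)$. The \emph{center} of the chord is the point
\[
\mu(X,\eta)=\bigl(X(u_*),N\eta(u_*)\bigr)\in T^*M,\qquad N=\int_0^1C_a(\tau(u))\,\di u>0 .
\]
By the implicit function theorem, $u_*$ and $\mu$ are smooth on the set of regular chords. If $v=0$, the chord is constant and its center is its initial value. The center lies in the zero section only if $\eta=0$. Reversing a chord changes the sign of the covector in its center.

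\begin{Lem}\label{l-center}
On the set of regular chords, $\mu^*\vartheta_0=\vartheta$. Hence $\mu^*\omega_0=E^*\omega_\G$.
\end{Lem}

\begin{proof}
Consider a variation through chords of a chord with $v\ne0$. By \eqref{e-chord}, $\delta X(u)$ is the sum of a Jacobi field along $\gamma$, evaluated at $\tau(u)$, and a vector tangent to $\gamma$. Since $\eta$ is parallel and conormal to $\gamma$, we get $\langle\eta(u),\delta X(u)\rangle=y(\tau(u))$ for a solution $y$ of \eqref{e-Jacobi}. Write $y=y(a)C_a+y'(a)S_a$ with $a=\tau(u_*)$. Then the value of $\vartheta$ on the variation is
\[
\int_0^1y(\tau(u))\,\di u=N\,y(a)=\langle N\eta(u_*),\delta X(u_*)\rangle .
\]
This is also the value of $\mu^*\vartheta_0$, because the variation of $u_*$ moves $X(u_*)$ along $\gamma$.

If $\eta=0$, both forms vanish. Over the interior of $Z$ all chords are constant, $\mu$ is the identity, and both forms equal $\vartheta_0$. These three cases make up a dense set of chords, so the identity holds everywhere. The second assertion follows from (G1).
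\end{proof}

\subsection{Leaves of nonpositive curvature}
Let $L$ be an open leaf with a metric $g$, and let $w=1/|\alpha|_g$ be the density of its symplectic form. Along a geodesic parametrized by arc length $s$, let $C$ and $S$ be the solutions of $y''+Ky=0$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$.

\begin{Prop}\label{p-leaf}
Suppose that $g$ is complete, that $K\le0$, and that
\begin{equation}\label{e-mass}
\int_0^\infty\min(C,S)\,w\,\di s=\infty\quad\text{along every geodesic }[0,\infty)\to L.
\end{equation}
Then $\mu\circ E^{-1}\colon l^{-1}(L)\to T^*L$ is a well-defined symplectomorphism.
\end{Prop}

\begin{proof}
By the Cartan--Hadamard theorem, each homotopy class of paths in $L$ contains exactly one geodesic, which depends smoothly on the class. By (G2) and \eqref{e-inverse}, $E$ is thus a diffeomorphism from the set of chords onto $l^{-1}(L)$. All chords are regular. In view of Lemma~\ref{l-center}, it remains to show that each $(m,p)\in T^*L$ is the center of exactly one chord.

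This is clear for $p=0$. For $p\ne0$, take the unit speed geodesic that passes through $m$ at $s=0$ in the direction of $-\alpha(m)p$. A chord with center $(m,p)$ must run along an interval $s_-\le s\le s_+$ of this geodesic, with $s_-<0<s_+$. On a chord we have $|\eta|\,\di u=w\,\di s$. So the chord along such an interval has center $(m,p)$ precisely when
\[
\int_{s_-}^{s_+}Sw\,\di s=0,\qquad \int_{s_-}^{s_+}Cw\,\di s=|p| .
\]
Now $S$ has the sign of $s$, and \eqref{e-mass} applies to both halves of the geodesic. Hence the first equation defines $-s_-$ as an increasing homeomorphism of $s_+\in(0,\infty)$ onto $(0,\infty)$. The second integral then increases strictly from $0$ to $\infty$, again by \eqref{e-mass}. So there is exactly one solution.
\end{proof}

\begin{Exa}
On the hyperbolic plane with its area form, a chord of length $d$ has its center over the midpoint, with $|p|=2\sinh(d/2)$. For the flat metric on $\R^2$ and any $\alpha$, the center is $(\int_0^1X\,\di u,\eta)$.
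\end{Exa}

\section{The two metrics}\label{S-4}

We first describe the scale on which the two metrics are compared. Take a chart with origin at $z\in Z$, and write $\alpha=\phi\,\partial_1\wedge\partial_2$. For a sequence $x_n\to z$ in $M\setminus Z$ set
\begin{equation}\label{e-scale}
\varepsilon_n=\phi(x_n),\qquad A_n(q)=x_n+\varepsilon_nq,\qquad \phi_n=\varepsilon_n^{-1}\,\phi\circ A_n .
\end{equation}
The number $\varepsilon_n$ may have either sign. \emph{Convergence} of maps will always mean uniform convergence with all derivatives on compact sets, each compact set being in the domain for large $n$. By Taylor's formula, $\phi_n$ converges on $\R^2$ to
\[
\phi_\infty(q)=1+\di\phi(z)\,q .
\]
Let $\Omega=\{\phi_\infty>0\}$. With the metric $|\di q|^2/\phi_\infty^2$, it is the Euclidean plane if $\di\phi(z)=0$, and a complete half-plane of constant negative curvature otherwise.

\begin{Prop}\label{p-metrics}
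If $(M,\alpha)$ is not exceptional, there are a metric $g_0$ on $M$ and a conformally equivalent metric $g$ on $M\setminus Z$ with the following properties.
\begin{enumerate}
\item[(M1)] $g_0$ is complete and $|\alpha|_{g_0}\le1$.
\item[(M2)] On each open leaf, $g$ satisfies the hypotheses of Proposition~\ref{p-leaf}.
\item[(M3)] Each $z\in Z$ is the origin of a chart in which $g=\lambda^2|\di q|^2$ and in which, for every sequence $x_n\to z$ in $M\setminus Z$, the functions $\lambda_n=\lambda\circ A_n/\lambda(x_n)$ converge on $\Omega$ to $1/\phi_\infty$.
\end{enumerate}
\end{Prop}

The proof occupies the rest of this section.

\subsection{The metric on the surface}
The norm of $\alpha$ depends only on the area density of the metric. Start with a metric so small that this norm is at most $1$. If $M$ is compact, it satisfies (M1). Otherwise choose a proper smooth function $\nu\colon M\to[0,\infty)$, and disjoint intervals $[a_k,b_k]$ of regular values tending to infinity. Choose a smooth function $\beta\ge1$ that equals $1$ near the critical points of $\nu$ and is at least $|\di\nu|/(b_k-a_k)$ on $\nu^{-1}[a_k,b_k]$. Multiply lengths by $\beta$ in the direction of the gradient of $\nu$, and by $1/\beta$ in the orthogonal direction. The area density is unchanged, and a path that crosses $\nu^{-1}[a_k,b_k]$ now has length at least $1$. The new metric $g_0$ satisfies (M1).

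In two cases we make a more specific choice. We use the theorem of Greene and Shiohama \cite{GS}: two area forms on a connected oriented surface are diffeomorphic if they have the same total area and the same ends of finite area.
\begin{enumerate}
\item[(a)] Let $M$ be a symplectic plane or cylinder of infinite area. It is symplectomorphic to the hyperbolic plane, or to its quotient by a hyperbolic or a parabolic isometry. We take this hyperbolic metric as $g_0$.
\item[(b)] Let $M$ be a plane and $Z$ a single point. Apply the theorem to an area form that equals the symplectic form outside a compact set. It shows that a neighborhood of the end is symplectomorphic to the exterior of a disc in the hyperbolic plane, or to a hyperbolic cusp. We extend this hyperbolic metric from a smaller neighborhood to $M$, and multiply it by a constant to obtain (M1).
\end{enumerate}

Each open leaf is oriented by $\alpha$, so $g_0$ makes it a Riemann surface. It is \emph{hyperbolic} if it is covered by the unit disc $\D$.

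\begin{Lem}\label{l-cases}
Either all open leaves are hyperbolic, or there is only one open leaf $L$ and one of the following holds.
\begin{enumerate}
\item[(1)] $M=L$ is a torus.
\item[(2)] $L\cong\C$, and its end converges to an isolated zero of $\alpha$.
\item[(3)] $L\cong\C/2\pi i\Z$, and one end converges to an isolated zero. The other end converges to a second isolated zero or is a cusp as in \textup{(b)}.
\end{enumerate}
In \textup{(2)} and \textup{(3)} there are no further zeros.
\end{Lem}

\begin{proof}
Let $L$ be a non-hyperbolic open leaf. If it is compact, it equals $M$, and it is a torus because the sphere is exceptional. Otherwise $L$ is $\C$ or $\C/2\pi i\Z$, and its ends are punctured discs.

A holomorphic map from a punctured disc to a hyperbolic Riemann surface either extends over the puncture or leaves every compact set there \cite{Kw}. Apply this to an end of $L$, the target being the orientation cover of the complement in $M$ of a small closed disc in $L$. An extension is injective off the puncture, and so is a local diffeomorphism. Hence each end of $L$ either leaves every compact subset of $M$ or is a punctured neighborhood of an isolated zero.

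The union of $L$ with these zeros is open and closed, so it is $M$. If $Z$ were empty, we would be in case (a), where $L$ is hyperbolic. Thus $M$ is a sphere with one or two zeros, or a plane with one zero. In the last case the end of $M$ is conformally a puncture, so the alternative that occurs in (b) is the cusp.
\end{proof}

\subsection{Hyperbolic leaves}
Suppose that all open leaves are hyperbolic. On each of them let $g$ be the complete metric of curvature $-1$ conformal to $g_0$. Take any isothermal chart of $g_0$ with origin at $z\in Z$. Then
\begin{equation}\label{e-Poincare}
\lambda=\frac{2|F'|}{1-|F|^2},
\end{equation}
where $F$ is a local inverse of a conformal covering $\D\to L$. After complex conjugation, if necessary, $F$ is holomorphic.

\begin{Lem}\label{l-simple}
Let $\di\phi(z)\ne0$, so that $Z$ cuts a small disc around $z$ into two halves. Let $F$ be a local inverse of a conformal covering, defined on one half, and let $b=-\log|F|$. Near $z$, the functions $b/|\phi|$ and $\lambda|\phi|$ extend from this half to smooth positive functions up to $Z$.
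\end{Lem}

\begin{proof}
A sequence tending to $Z$ leaves every compact subset of the leaf, so $|F|\to1$ along it. Thus, near $z$, the function $b$ is positive and harmonic and has boundary value zero on the smooth curve $Z$. By boundary regularity it is smooth up to $Z$, and by the Hopf lemma $\di b(z)\ne0$. This proves the assertion for $b/|\phi|$. The other assertion follows because \eqref{e-Poincare} reads $\lambda=|\di b|/\sinh b$.
\end{proof}

\begin{Lem}
The metric $g$ satisfies \textup{(M2)}.
\end{Lem}

\begin{proof}
Here $\min(C,S)=\sinh s$. If \eqref{e-mass} fails along a geodesic $\gamma$ in a leaf $L$, then $\int e^sw\,\di s<\infty$. The Cauchy--Schwarz inequality gives $\int\sqrt w\,\di s<\infty$. So $\gamma$ has finite length in the metric
\[
wg=g_0/|\alpha|_{g_0}\ge g_0 .
\]
By (M1), $\gamma(s)$ converges to a point $z\in M$. This point is not in $L$, since $\gamma$ has infinite $g$-length. Hence $z\in Z$. In the chart at $z$ we have $wg=|\di q|^2/|\phi|$. If $\di\phi(z)=0$, then $\phi=O(|q|^2)$, and every curve tending to $z$ has infinite length in this metric. Therefore $\di\phi(z)\ne0$.

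The tail of $\gamma$ lies in one of the two halves in Lemma~\ref{l-simple}. Choose the covering and $F$ so that $F(\gamma(s))=\tanh(s/2)$ for large $s$. Then $b(\gamma(s))\ge e^{-s}$. By Lemma~\ref{l-simple}, along the tail of $\gamma$,
\[
w=\frac1{|\phi|\lambda^2}\ge c\,|\phi|\ge c'\,b\ge c'e^{-s}
\]
with $c,c'>0$. This contradicts $\int e^sw\,\di s<\infty$.
\end{proof}

\begin{Lem}
The metric $g$ satisfies \textup{(M3)}.
\end{Lem}

\begin{proof}
Let $\di\phi(z)\ne0$. For large $n$, the map $A_n$ sends a given compact subset of $\Omega$ into the half that contains $x_n$. There
\[
\lambda_n\phi_n=\frac{(\lambda|\phi|)\circ A_n}{(\lambda|\phi|)(x_n)},
\]
and this converges to $1$ by Lemma~\ref{l-simple}.

Let $\di\phi(z)=0$, and let $d_n$ be the Euclidean distance from $x_n$ to $Z$. The mean value theorem gives $\varepsilon_n/d_n\to0$. On the disc of radius $d_n$ around $x_n$, choose a holomorphic local inverse $F_n$ of a conformal covering with $F_n(x_n)=0$. It is injective. By the Koebe distortion theorem, $F_n'\circ A_n/F_n'(x_n)\to1$ uniformly on compact subsets of $\C$. By the Schwarz lemma, $|F_n(A_nq)|\le|\varepsilon_nq|/d_n\to0$. These functions are holomorphic, so their derivatives converge as well. Now \eqref{e-Poincare} gives $\lambda_n\to1$.
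\end{proof}

\subsection{The remaining leaves}
In case (1) of Lemma~\ref{l-cases}, let $g$ be a flat metric conformal to $g_0$. Then \eqref{e-mass} holds because $w$ is bounded below.

In cases (2) and (3), let $\zeta$ be the standard coordinate on $L$ and write $\alpha=\tilde\phi\,\partial_1\wedge\partial_2$ in this coordinate. In case (3) put $t=\operatorname{Re}\zeta$, with the cusp, if there is one, at $t=+\infty$. We set $g=\Lambda^2|\di\zeta|^2$, where
\[
\Lambda=(1+|\zeta|^2)^{1/2}\ \text{ in case (2)},\qquad
\Lambda=\int_0^1e^{-tu}\,\di u=\frac{1-e^{-t}}t\ \text{ in case (3)}.
\]
Both metrics are complete. Both have $K<0$, since $\log\Lambda$ is strictly subharmonic. So along any geodesic $S\ge s$, and $C\ge1$ is strictly convex with $C'(0)=0$. It follows that $\min(C,S)\ge cs$ for some $c>0$. To prove \eqref{e-mass} it is therefore enough to show that
\begin{equation}\label{e-growth}
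|\alpha|_g=|\tilde\phi|\Lambda^2=O\bigl((1+d)^2\bigr),
\end{equation}
where $d$ is the $g$-distance from $\zeta=0$.

At an isolated zero we use the chart $q=1/\zeta$ or $q=e^{\pm\zeta}$. There $\di\phi$ vanishes, so $\phi=O(|q|^2)$. In case (2) this gives $\tilde\phi=O(1+|\zeta|^2)$, and \eqref{e-growth} follows from $d\ge|\zeta|^2/2$. In case (3) it shows that $\tilde\phi$ is bounded near each zero, while $|\Lambda'|\le\Lambda$ gives $\Lambda\le1+d$. At a cusp we have $\tilde\phi=O(t^2)$ and $\Lambda\le1/t$. This proves \eqref{e-growth}, and hence (M2).

In the same charts, the derivatives of $\log\lambda$ of order $k\ge1$ are $O(|q|^{-k})$. In case (3) this uses $|\Lambda^{(k)}|\le\Lambda$. Since $\varepsilon_n=O(|x_n|^2)$, we get $\lambda_n\to1$, which is (M3). This completes the proof of Proposition~\ref{p-metrics}.

\section{The global symplectomorphism}\label{S-5}

Let $(M,\alpha)$ be non-exceptional, and fix $g_0$ and $g$ as in Proposition~\ref{p-metrics}. Applying Proposition~\ref{p-leaf} to all open leaves, we obtain a symplectomorphism
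\[
\Psi\colon l^{-1}(M\setminus Z)\to T^*(M\setminus Z).
\]
It sends $j(q)$ to $(q,0)$ and turns the inversion into $p\mapsto-p$. We shall correct $\Psi^{-1}$ so that it extends over $Z$.

\subsection{The phase space near the zero locus}
Let $E_0$ and $\mu_0$ be the maps of Sect.~\ref{S-3} for the metric $g_0$.

\begin{Lem}\label{l-local}
There is an open neighborhood $\U$ of $T^*M|_Z$, invariant under $p\mapsto tp$ for $|t|\le1$, on which $\kappa=E_0\circ\mu_0^{-1}$ defines a symplectic open embedding into $\G$. It maps $T_z^*M$ onto $l^{-1}(z)$ for each $z\in Z$. Moreover $\kappa(q,-p)=\kappa(q,p)^{-1}$ and $\kappa(q,0)=j(q)$, and $\kappa(q,p)$ is a unit only if $p=0$.
\end{Lem}

\begin{proof}
The map $l\circ E_0$ is the bundle projection. By (G3), $E_0$ maps $T^*_zM$ diffeomorphically onto $l^{-1}(z)$. So $E_0$ is a local diffeomorphism near $T^*M|_Z$. By Lemma~\ref{l-center}, so is $\mu_0$.

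Since $\mu_0$ is the identity on $T^*M|_Z$, it is injective on a neighborhood of this set. Indeed, fix a distance function on $T^*M$. For each $\xi\in T^*M|_Z$ choose a ball $B(\xi,3r_\xi)$ on which $\mu_0$ is injective. By the triangle inequality, $\mu_0$ is injective on the union of the sets $B(\xi,r_\xi)\cap\mu_0^{-1}B(\xi,r_\xi)$.

Shrink this neighborhood so that each chord in it is shorter than the injectivity radius at its initial point, and so that it is invariant under reversal. A chord in it that lies in an open leaf is determined by its endpoints, by \eqref{e-inverse}, and has $\eta=0$ if they coincide. Thus $E_0$ is injective on the neighborhood, and only chords with $\eta=0$ represent units. Let $\U$ consist of those $(q,p)$ for which $(q,tp)$ lies in the image of the neighborhood under $\mu_0$ for all $|t|\le1$. The remaining assertions follow from the properties of the center.
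\end{proof}

\subsection{The transition map}
Let $\U'=\U\setminus T^*M|_Z$. The map
\[
\psi=\Psi\circ\kappa\colon\U'\to T^*(M\setminus Z)
\]
is a symplectic embedding that fixes the points of the zero section. Using scalar multiplication in the fibers, set
\[
\psi_t(\xi)=t^{-1}\psi(t\xi),\qquad 0<t\le1 .
\]
These are symplectic embeddings of $\U'$, and the family extends smoothly to $t=0$. A symplectic map that fixes the zero section pointwise acts trivially on its normal bundle, so $\psi_0$ is the inclusion.

The $1$-form $\omega_0(\partial_t\psi_t,\di\psi_t\,\cdot\,)$ on $\U'$ is closed, and it vanishes at the points of the zero section. Integrating along the rays in the fibers, we write it as $\di h_t$, with $h_t=0$ on the zero section.

Let $z$, the chart, and $x_n$ be as in (M3). With the notation \eqref{e-scale}, put $\hat A_n(q,p)=(A_nq,p)$. Then
\begin{equation}\label{e-conformal}
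\hat A_n^*\omega_0=\varepsilon_n\omega_0 .
\end{equation}

\begin{Lem}\label{l-limit}
As functions of $(t,q,p)\in I\times\Omega\times\R^2$, the maps $\hat A_n^{-1}\circ\psi_t\circ\hat A_n$ converge to a map with values in $\Omega\times\R^2$. The functions $\varepsilon_n^{-1}h_t\circ\hat A_n$ also converge.
\end{Lem}

\begin{proof}
The substitution $(X,\eta)\mapsto(A_n^{-1}X,\eta)$ takes solutions of \eqref{e-Gauss} for $\phi$ to solutions for $\phi_n$. It takes chords for $(\phi,\lambda)$ to chords for $(\phi_n,\lambda_n)$, because $A_n$ is a homothety between the two metrics. It does not change $\tau(u)$ or the equation \eqref{e-Jacobi}. So it acts on centers by $\hat A_n^{-1}$.

Let $(q,p)$ vary in a compact subset of $\Omega\times\R^2$. For large $n$ we have $\hat A_n(q,p)\in\U'$. Apply the substitution to the $g_0$-chord $\mu_0^{-1}\hat A_n(q,p)$, and call the result $(X_n,\eta_n)$. Let $u_n$ be the value of $u_*$ for this chord. Then
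\[
X_n'=-\phi_n(X_n)\,(\partial_1\wedge\partial_2)\,\eta_n,\qquad X_n(u_n)=q .
\]
The map $\mu_0^{-1}$ is smooth on $\U$, and $\hat A_n(q,p)\to(z,p)$. So $\eta_n$ converges to $p$ and $u_n$ converges, as functions of $(u,q,p)$. By smooth dependence for ordinary differential equations, $X_n$ converges to a solution $X_\infty$ of the equation with $\phi_\infty$ and $p$. This solution passes through $q$ and cannot reach a zero of $\phi_\infty$. Hence it stays in $\Omega$.

For the metric $|\di q|^2/\phi_\infty^2$ on $\Omega$, all exponential maps are diffeomorphisms. By (M3) and the implicit function theorem, for large $n$ there is a geodesic of $\lambda_n^2|\di q|^2$ from $X_n(0)$ to $X_n(1)$ that converges, as a function of $(\tau,q,p)$, to the geodesic from $X_\infty(0)$ to $X_\infty(1)$. This geodesic and $X_n$ lie in a fixed compact convex subset of $\Omega$, on which $\phi_n>0$ for large $n$. Their images under $A_n$ are therefore homotopic within the leaf. So the geodesic is the one that enters the definition of $\Psi(\kappa(\hat A_n(q,p)))$.

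By \eqref{e-inverse}, the corresponding chords converge, and so do their centers. Thus $\hat A_n^{-1}\circ\psi\circ\hat A_n$ converges to a map with values in $\Omega\times\R^2$. These maps fix the zero section, and $\hat A_n$ commutes with scalar multiplication. This gives the assertion for $\psi_t$, including at $t=0$. The assertion for $h_t$ follows from its definition and \eqref{e-conformal}.
\end{proof}

Choose a proper smooth function $\nu\colon M\to[0,\infty)$, and set
\[
\rho(q,p)=\nu(q)+|p|_{g_0}^2,\qquad \sigma(q,p)=\sigma(q)=\nu(q)-\log|\alpha(q)|_{g_0}.
\]
The function $\rho$ is proper on $T^*M$. The function $\sigma$ is nonnegative and proper on $M\setminus Z$, and we give it the value $\infty$ on $Z$. Braces denote the Poisson bracket of $\omega_0$.

\begin{Lem}\label{l-bound}
For each integer $k\ge1$ there are constants $T_k$ and $B_k$ such that the set $Y_k=\{\rho\le k,\ T_k\le\sigma<\infty\}$ lies in $\U'$ and, on $I\times Y_k$,
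\[
|\sigma\circ\psi_t-\sigma|+|\{\sigma\circ\psi_t,h_t\}|
+|h_t\{\sigma\circ\psi_t,\rho\}|+|h_t\{\sigma\circ\psi_t,\sigma\}|\le B_k .
\]
\end{Lem}

\begin{proof}
As $T\to\infty$, the compact sets $\{\rho\le k,\ \sigma\ge T\}$ decrease to a subset of $T^*M|_Z$. So they lie in $\U$ for large $T$.

If the bound fails for every choice of constants, there are $t_n\in I$ and $(x_n,p_n)\in\U'$, with $\rho(x_n,p_n)\le k$ and $\sigma(x_n)\to\infty$, at which the left side tends to infinity. We may assume that $(x_n,p_n)\to(z,p)$ with $z\in Z$. Pull everything back by $\hat A_n$, so that $(x_n,p_n)$ becomes $(0,p_n)$.

The functions $\sigma\circ\hat A_n-\sigma(x_n)$ converge on $\Omega\times\R^2$ to $-\log\phi_\infty$. The functions $\rho\circ\hat A_n$ converge as well. By Lemma~\ref{l-limit}, the first term is bounded. Each of the other three terms contains one bracket and one factor $h_t$. By \eqref{e-conformal}, the bracket contributes a factor $\varepsilon_n^{-1}$. Since $\varepsilon_n^{-1}h_t\circ\hat A_n$ converges, these terms are bounded too. This is a contradiction.
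\end{proof}

\subsection{Proof of Theorem~\ref{t-main} (i)}
Increase the constants $T_k$ so that $T_k\ge2B_k$ and $T_{k+1}\ge T_k+2$. Choose a smooth function $R$ on $[0,\infty)$ with
\[
0\le R'\le1,\qquad R=-2\ \text{ on }[0,T_1],\qquad R(T_k)=k-3 .
\]
The set $Y=\{\rho\le R(\sigma)+1\}$ is closed in $T^*(M\setminus Z)$ and is contained in $\bigcup_kY_k\subset\U'$. Let $\chi_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\chi_0'|\le2$. Then
\[
\chi=\chi_0\bigl(\rho-R(\sigma)\bigr)
\]
is supported in $Y$. Lemma~\ref{l-bound} and the Leibniz rule give, on $I\times Y$,
\begin{equation}\label{e-control}
\sigma\le2\,\sigma\circ\psi_t,\qquad |\{\sigma\circ\psi_t,\chi h_t\}|\le\sigma\le2\,\sigma\circ\psi_t .
\end{equation}

Consider the track $\Sigma=\{(t,\psi_t(\xi))\mid t\in I,\ \xi\in Y\}$. For every $T$, the set $Y\cap\{\sigma\le2T\}$ is compact. By the first inequality in \eqref{e-control}, $\Sigma\cap\{\sigma\le T\}$ is then compact. In particular $\Sigma$ is closed in $I\times T^*(M\setminus Z)$. So $(\chi h_t)\circ\psi_t^{-1}$ extends by zero to a smooth time-dependent Hamiltonian on $T^*(M\setminus Z)$.

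Since $\psi_t$ is symplectic, the second estimate in \eqref{e-control} shows that $|\di\sigma/\di t|\le2\sigma$ along every trajectory of this Hamiltonian. Thus $\sigma$ is bounded along the trajectory, say by $T$. The trajectory is at rest outside the compact set $\Sigma\cap\{\sigma\le T\}$, so it exists for all $t\in I$. We obtain a Hamiltonian isotopy $\Theta_t$ of $T^*(M\setminus Z)$.

On the open set $\{\rho<R(\sigma)\}$ we have $\chi=1$. For $\xi$ in this set, $t\mapsto\psi_t(\xi)$ is a trajectory, and hence $\Theta_1(\xi)=\psi(\xi)$. The union $\mathcal N$ of this set with $T^*M|_Z$ is open in $T^*M$, since $R(\sigma)\to\infty$ at $Z$. Therefore
\[
\Phi=\begin{cases}\Psi^{-1}\circ\Theta_1&\text{on }T^*(M\setminus Z),\\ \kappa&\text{on }\mathcal N\end{cases}
\]
is a well-defined smooth map $T^*M\to\G$ with $\Phi^*\omega_\G=\omega_0$. It maps $T^*L$ bijectively onto $l^{-1}(L)$ for each open leaf $L$. It also maps $T_z^*M$ bijectively onto $l^{-1}(z)$ for each $z\in Z$. So $\Phi$ is a bijective local diffeomorphism, and hence a symplectomorphism.

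By Lemma~\ref{l-local}, $\psi_t$ maps only points of the zero section to the zero section. There $h_t$ and $\di h_t$ vanish. So $\Theta_t$ fixes the zero section, and $\Phi(q,0)=j(q)$. Finally, $\psi_t$ commutes with the antisymplectic map $p\mapsto-p$. Thus $h_t$ is odd in $p$, while $\chi$ is even. It follows that $\Theta_t$ commutes with $p\mapsto-p$, and that $\Phi(q,-p)=\Phi(q,p)^{-1}$. \qed

\section{The exceptional surfaces}\label{S-6}

We now prove Theorem~\ref{t-main} (ii). The cotangent bundle of any surface contains the cotangent bundle of a coordinate disc, which is the standard $\R^4$. So it is enough to show that $\R^4$ does not embed symplectically into $\G$.

If $M$ is a sphere or a disc of finite area, then $\G=M\times\bar M$ by (G2), and this has finite volume.

If $M$ is a cylinder of area $a$, then by \cite{GS} it is $(0,a)\times\R/\Z$ with the form $\di x\wedge\di y$. Its fundamental groupoid is the quotient of $((0,a)\times\R)^2$ by the simultaneous integer translations of $y_1$ and $y_2$. Up to sign, the symplectic form is
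\[
\di x_1\wedge\di y_1-\di x_2\wedge\di y_2
=\di(x_1-x_2)\wedge\di y_1+\di x_2\wedge\di(y_1-y_2).
\]
The coordinates on the right embed $\G$ into the product of an annulus of area $2a$ with $\R^2$. So $\G$ embeds into the product of a disc of area $2a$ with $\R^2$. By Gromov's non-squeezing theorem \cite{Gr}, it contains no symplectic ball of radius $r$ with $\pi r^2>2a$. \qed

\section{An exotic phase space}\label{S-7}

For a closed surface, Theorem~\ref{t-main} says that $\G$ is symplectomorphic to $T^*M$ exactly when the fibers of $l$ are contractible. This criterion does not extend to higher dimensions.

\begin{Thm}\label{t-exotic}
There are closed Poisson manifolds $M$ of dimensions $4$ and $8$ for which $\G$ is a Hausdorff manifold, the fibers of $l$ are contractible, and $\G$ is not symplectomorphic to $T^*M$. In dimension $8$ one may take $M$ to be the torus, with $\G$ diffeomorphic to $T^*M$.
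\end{Thm}

\subsection{Ramanujam's surface}
In $\C P^2$ take a cuspidal cubic and a smooth conic that meet at two smooth points, with multiplicities $1$ and $5$. Blow up the first point and remove the proper transforms of the two curves. The result $W$ is a contractible affine surface, and $W^2$ is diffeomorphic to $\R^8$. We use the following results of Seidel and Smith \cite[Theorem~1 and Sect.~2]{SS}.
\begin{enumerate}
\item[(S1)] $W$ has a Stein symplectic form such that, for every $m\ge1$, a sufficiently large relatively compact open subset of $W^m$ does not embed symplectically into $\C^{2m}$.
\item[(S2)] The complex manifold $W$ has exhausting strictly plurisubharmonic functions that are complete and of finite type. With the form in (S1), $W$ embeds symplectically into the symplectic manifold $\hat W$ defined by any such function.
\end{enumerate}
The two curves may be taken real: in the additive group of smooth points of the cubic, the intersection points can be normalized to $-5$ and $1$. So $W$ has an antiholomorphic involution. Pulling back the function in (S2) by it, we see that $W$ also embeds into $\hat W$ with the opposite form. Hence, for $P=\hat W^m$,
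\begin{equation}\label{e-embed}
W^{2m}\ \text{ embeds symplectically into }\ P\times\bar P .
\end{equation}

\subsection{Proof of Theorem~\ref{t-exotic}}
Let $m=1$ or $2$. The manifold $P$ is the union of a compact contractible domain $V$ and a cone $[0,\infty)\times\partial V$. On the cone the symplectic form is $\di(e^\tau\beta)$, with $\beta$ a contact form on $\partial V$. If $m=2$, then $V\subset P\cong\R^8$ embeds smoothly into the torus $M=T^8$. If $m=1$, let $M$ be the connected sum of $T^4$ with the double of $V$, formed away from the first copy of $V$.

Identify $P$ with the interior of $V\subset M$ in such a way that $x=1/\tau$ is a collar coordinate for large $\tau$. On the cone, the Poisson tensor of $P$ is $e^{-\tau}$ times a bivector field invariant under translations in $\tau$. So it vanishes to infinite order at $x=0$, and it extends by zero to a Poisson structure $\alpha$ on $M$. (Extensions of this kind are studied in \cite{CaM}.) The leaves are $P$ and the points of $Z=M\setminus P$. By (G1)--(G3), $\G$ is a manifold with $l^{-1}(P)=P\times\bar P$, and the fiber over $z\in Z$ is the vector group $T_z^*M$.

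\begin{Lem}
$\G$ is Hausdorff.
\end{Lem}

\begin{proof}
Two distinct points that cannot be separated must lie in the same group $l^{-1}(z)$ with $z\in Z$. Their quotient $p\ne0$ is then a limit of units. In a chart at $z$, consider the solutions of \eqref{e-Gauss} with constant $\eta$. As in Lemma~\ref{l-local}, their classes parametrize a neighborhood of $p$ in $\G$. So there are solutions $(X_n,p_n)$ that represent units and converge to the constant solution $(z,p)$.

The path $X_n$ is a closed orbit of the vector field $-\alpha p_n$. Since $\alpha$ vanishes to infinite order at $z$, for large $n$ this orbit lies in a ball on which the field has Lipschitz constant at most $1/2$. The velocity $X_n'$ has mean zero, so $\sup|X_n'|\le\frac12\sup|X_n'|$. Thus $X_n$ is constant. If $X_n\in P$, the constraint gives $p_n=0$. If $X_n\in Z$, then $p_n=0$ by (G3). Hence $p=0$, a contradiction.
\end{proof}

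If $m=2$, all fibers of $l$ are diffeomorphic to $\R^8$. A submersion from a Hausdorff symplectic manifold with Euclidean fibers and a Lagrangian section is diffeomorphic to the cotangent bundle of the base \cite[Corollary~1]{MT2}; this rests on a theorem of Meigniez \cite{Me}. So $\G$ is diffeomorphic to $T^*T^8$.

Suppose now that $\G$ is symplectomorphic to $T^*M$. Since $W^{2m}$ is simply connected, \eqref{e-embed} lifts to a symplectic embedding of $W^{2m}$ into $T^*\tilde M$, where $\tilde M$ is the universal cover. For $m=2$ we have $T^*\tilde M=\C^8$, and this contradicts (S1).

For $m=1$ we obtain the same contradiction by showing that every relatively compact open subset of $T^*\tilde M$ embeds symplectically into $\C^4$. The double of $V$ is a homotopy sphere. So $\tilde M$ is a noncompact spin $4$-manifold, and hence is parallelizable. By \cite{Hi} it immerses into $\R^4\subset\C^4$. Perturb this Lagrangian immersion so that its double points are transverse. Let $U$ be a relatively compact open subset of $\tilde M$, and let $U'\supset\bar U$ be a connected relatively compact open set. The restriction of the immersion to $U'$ has finitely many double points. After composing with a diffeomorphism of $U'$, we may assume that their preimages lie in $U'\setminus\bar U$. Thus $U$ has a Lagrangian embedding into $\C^4$, and so a neighborhood of the zero section of $T^*U$ embeds symplectically. Composing with dilations of the fibers and of $\C^4$, we embed any given relatively compact open subset of $T^*U$. \qed

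\end{document}
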